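\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,mdframed,color}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\defn}[1]{\textcolor{blue}{\emph{#1}}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\al}{\pmb{\alpha}}
\newcommand{\be}{\pmb{\beta}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\def\p{{\bf p}}
\def\q{{\bf q}}
\def\r{{\bf r}}
\def\v{{\bf v}}
\def\x{{\bf x}}
\def\A{{\bf A}}
\def\B{{\bf B}}

\title{Determining Generic Point Configurations\\ From Unlabeled Lengths Without Trilateration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ generic points in $\RR^d$, $d\ge2$, and the Euclidean lengths of some paths or loops through them, listed with no record of which path gave which number. Gkioulekas, Gortler, Theran and Zickler showed that such a list determines the points, up to congruence and an unavoidable scale, when the paths allow for trilateration. This calls for at least $(d+1)n-\binom{d+2}{2}$ paths of prescribed shapes.

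Our main result reaches the same conclusion under a much weaker condition, which is met by many ensembles in which no small set of points is fully measured. We also show that the least possible number of paths or loops is exactly $dn-\binom{d+1}{2}+1$, and that for $n\ge d+3$ almost every ensemble of this size works. In the plane, we show that the direct echoes from one point, together with a set of triangular loops through it, determine the configuration if and only if the triangles trace out a $2$-connected graph on the other points.

The proofs treat sign changes of edge lengths as field automorphisms.
\end{abstract}

\section{Introduction}

Our starting point is a problem in sensing. A transceiver at a point $\p_1$ of $\RR^d$ sends out a pulse, which ricochets among small scatterers at unknown points $\p_2,\dots,\p_n$. Each returning echo gives the length of a closed walk through the configuration $\p$. It does not reveal which walk was taken, or even how many bounces occurred. We ask which collections of such unlabeled lengths pin down $\p$.

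Gkioulekas, Gortler, Theran and Zickler~\cite{GGTZ} raised this question; their work was later developed in~\cite{sym,tri}. They proved that a generic $\p$ is determined when the measurements \emph{allow for trilateration}. This means that some $d+2$ points are fully measured, and that each further point is tied to earlier ones by $d+1$ measurements of a prescribed shape. To our knowledge, no other sufficient condition was known.

In this paper we weaken that hypothesis, find the exact number of measurements needed in every dimension, and settle the planar case when all direct echoes are heard and no echo has more than two bounces.

More is known when every measurement is promised to be a single edge. Boutin and Kemper~\cite{BK} treated the complete graph. Gortler, Theran and Thurston~\cite{GTT} treated all generically globally rigid graphs, and Garamv\"olgyi, Gortler and Jord\'an~\cite{GGJ} allowed a generic competitor with any number of points. These theorems do not answer our question, even if the true measurements happen to be edges, because a competing explanation may read the same numbers as lengths of long walks.

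\subsection{Beyond Trilateration}

Trilateration consists of a base step and an inductive step, and we relax both.

{\bf Base step:} In place of a complete graph on $d+2$ points, we can start from a system of measurements of any size that remains redundant when any one point is avoided, subject to two mild conditions. Examples include highly connected graphs, which need not contain a triangle. In the plane we can also start from a wheel.

{\bf Inductive step:} The $d+1$ measurements that attach a new point may have any shape. They need only use the edges at that point in linearly independent ways.

{\bf Counting:} Each inductive step spends $d+1$ numbers on $d$ unknowns. We show that a single surplus number is enough for the whole configuration. For a \emph{known} generic linear measurement of a point on a variety, this is a standard fact (see~\cite{BGMV}); for related results with a finite family of possible measurement maps, see~\cite{TP}. Here the competitor may use any matrix at all.

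\subsection{General Approach}

Suppose that $\v=\A\,l(\p)=\B\,l(\q)$, where $l$ lists the edge lengths and $\A,\B$ record the paths. The approach of~\cite{GGTZ} is to classify the linear automorphisms of the variety of length vectors, and a key step there applies coordinate sign flips to its tangent spaces. We borrow the sign flips, but use them as automorphisms of $\CC$.

Negating one length of $\q$ moves $\v$ parallel to one column of $\B$. If the data are redundant, this forces that length to be algebraic over the data. So every redundant part of the data generates, up to algebraic extension, a field that the flips of $\q$ preserve. Intersecting such fields isolates the single edges of $\p$, and we are left with a problem about edges. For the smallest ensembles, where no proper part is redundant, we use integrality or orders of vanishing instead.

\section{Definitions and Main Results}\label{sec:defs}

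We follow the terminology of~\cite{GGTZ}. Throughout, $d\ge2$, $n\ge d+2$, $N:=\binom n2$, $C:=\binom{d+1}2$ and $D:=\binom{d+2}2$.

\begin{definition}
A \defn{configuration} $\p$ is a sequence of points $\p_1,\dots,\p_n$ in $\RR^d$. It is \defn{generic} if its coordinates are algebraically independent over $\QQ$. For an edge $e=ij$ of $K_n$ we put $l_e(\p):=|\p_i-\p_j|$. A \defn{functional} is a vector $t$ indexed by the edges, and its value is $\la t,\p\ra:=\sum_e t_e\,l_e(\p)$. We identify an edge with the corresponding unit vector.

A \defn{path} is a walk in $K_n$ with at least one edge, and a \defn{loop} is a closed path. The loops $[i,j,i]$ and $[i,j,k,i]$ are a \defn{ping} and a \defn{triangle}. A path gives the functional that counts how often it uses each edge. An \defn{ensemble} $\al$ is a finite list of paths. Its \defn{matrix} $\A$ has these functionals as rows, and its \defn{data} are $\la\al,\p\ra:=\A\,l(\p)$. It is \defn{$b$-bounded} if no entry of $\A$ exceeds $b$. The \defn{support} of a matrix is the graph formed by the edges with non-zero columns.
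\end{definition}

\begin{definition}\label{def:det}
An ensemble $\al$ \defn{determines} $\p$ if the following holds. Whenever $\la\be,\q\ra=\la\al,\p\ra$ for an ensemble $\be$ with matrix $\B$ and a configuration $\q$ of $n$ points, there is a rational $s>0$ such that, after relabeling, $\q$ is congruent to $\p/s$ and $\B=s\A$.
\end{definition}

The scale cannot be avoided, since each path can be retraced. It is an integer when the entries of $\A$ have no common factor, and it is $1$ when this also holds for $\B$. The order of the data plays no role, since $\be$ can be permuted.

\begin{definition}
An ensemble \defn{contains a $K_{d+2}$} if it includes the $D$ edges of one, or the $D$ pings and triangles of one that are based at a single vertex. It \defn{allows for trilateration} if, for some vertex order, it contains a $K_{d+2}$ on the first $d+2$ vertices and attaches each later vertex $j$ to distinct earlier vertices $i_1,\dots,i_{d+1}$. The attachment consists of the edges $i_kj$, or of the ping $[i_1,j,i_1]$ and the triangles $[i_1,i_k,j,i_1]$ with $k\ge2$.
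\end{definition}

The next two definitions give our replacement. Standard rigidity terms are recalled in Appendix~\ref{sec:rig}.

\begin{definition}\label{def:sep}
A real functional $t$ is \defn{balanced} at $\p$ if the gradient of $\la t,\cdot\ra$ vanishes at $\p$, that is, if $(t_e/l_e(\p))_e$ is an equilibrium stress. A rational matrix with support $G$ is \defn{separating} if:
\begin{enumerate}[(i)]
\item $G$ has at least $d+2$ vertices and is generically globally rigid in $\RR^d$;
\item no two non-zero columns are parallel;
\item for each edge $e$ of $G$ and each vertex $w$ of $G$ not on $e$, some real combination $t$ of the rows is balanced at a generic $\p$, has $t_e\ne0$, and vanishes on all edges at $w$.
\end{enumerate}
\end{definition}

Condition (iii) is a matter of linear algebra. By Lemma~\ref{lem:flip} it does not depend on the generic $\p$.

\begin{definition}\label{def:cert}
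Given $\al$, we build a family of \defn{certified} vertex sets inductively. A functional is \defn{available} if it is a rational combination of rows of $\A$ and of edges inside sets already certified. A set $U$ becomes certified if one of the following holds.
\begin{enumerate}[(a)]
\item $\al$ contains a $K_{d+2}$ on $U$.
\item $U$ is the vertex set of the support of a separating matrix with available rows.
\item $U=U'\cup\{j\}$ with $U'$ certified, and there are $d+1$ available functionals supported inside $U$ whose restrictions to the edges at $j$ are linearly independent.
\item $d=2$, and $U$ is the vertex set of a wheel with at least five vertices and available edges.
\end{enumerate}
\end{definition}

\subsection{Results}

Our main theorem is the following.

\begin{mdframed}
\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $\al$ be an ensemble that certifies $\{1,\dots,n\}$. Then $\al$ determines every generic configuration $\p$.

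The conclusion of Definition~\ref{def:det} also holds for generic $\q$ with any number of points, once the points not visited by $\be$ are discarded.

If $\al$ and $\be$ are $b$-bounded and $\q$ has $n$ points, the conclusion holds for all $\p$ in a non-empty Zariski open set that depends only on $d$, $n$ and $b$.
\end{theorem}
\end{mdframed}

Trilateration is one use of rule (a) followed by special cases of rule (c). Thus Theorem~\ref{thm:main} contains the main theorem of Gkioulekas et al.~\cite[Theorem 2.10]{GGTZ}. We quote their work to justify rule (a), and for nothing else. Here is one consequence of rule (b).

\begin{corollary}\label{cor:graph}
Let $G$ be a graph on $n\ge d+3$ vertices such that $G-w$ is redundantly rigid in $\RR^d$ for every vertex $w$. If the rational row span of $\A$ contains the edges of $G$, then $\al$ determines every generic $\p$. This applies to all $(d^2+d+1)$-connected graphs, and to the $d$-th power of the $n$-cycle, which has at most $dn$ edges.
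\end{corollary}

The edges of a connected graph $G$ span the same space as $|E(G)|$ loops based at $\p_1$. Indeed, fix a spanning tree, and take the round trip to each other vertex and the closed walk through each non-tree edge. So the corollary gives explicit ensembles of at most $dn$ loops, where trilateration needs $(d+1)n-D$. The next theorem gives the exact optimum.

\begin{mdframed}
\begin{theorem}\label{thm:count}
Let $d\ge2$ and $k:=dn-C+1$.
\begin{enumerate}[(1)]
\item If $n\ge d+3$, there is a non-zero polynomial $\Delta$ on $k\times N$ matrices such that every ensemble of $k$ paths with $\Delta(\A)\ne0$ determines every generic $\p$. Some of these ensembles consist of loops based at $\p_1$.
\item No ensemble of fewer than $k$ paths determines any generic $\p$. In fact its data also arise from $n$ points that are not similar to $\p$ under any relabeling.
\end{enumerate}
\end{theorem}
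\end{mdframed}

When $n=d+2$ we have $k=D$, which rule (a) attains. Hence the minimum is $dn-C+1$ for all $n\ge d+2$. In the plane, the shortest loops already reach it.

\begin{mdframed}
\begin{theorem}\label{thm:plane}
Let $d=2$, and let $G_0$ be a graph on $\{2,\dots,n\}$. Let $\al$ consist of all pings $[1,j,1]$ and the triangles $[1,i,j,1]$ with $ij\in G_0$. Then $\al$ determines a generic $\p$ if and only if $G_0$ is $2$-connected.
\end{theorem}
\end{mdframed}

Taking $G_0$ to be a cycle gives $2n-2$ loops, against $3n-6$ for trilateration.

All of these are uniqueness statements, and we do not give an efficient reconstruction algorithm. Nor do we characterize all determining ensembles. In particular, we leave the following open.

\begin{question}
Let $n\ge d+3$, and suppose that the row span of $\A$ contains the edges of a generically globally rigid graph on all $n$ vertices. Must $\al$ determine every generic $\p$?
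\end{question}

\subsection{Organization}

Section~\ref{sec:fields} sets up the field theory, and Section~\ref{sec:warm} treats edges measured at unknown scales. Sections~\ref{sec:sep}, \ref{sec:add} and~\ref{sec:wheel} justify rules (b), (c) and (d). Section~\ref{sec:global} assembles these into Theorem~\ref{thm:main}, Corollary~\ref{cor:graph} and Theorem~\ref{thm:plane}. Section~\ref{sec:count} proves Theorem~\ref{thm:count}. Appendix~\ref{sec:rig} states the rigidity results that we quote.

\section{Length Fields}\label{sec:fields}

All fields are subfields of $\CC$, and a bar denotes algebraic closure. For generic $\p$, the partial derivatives in the coordinates of $\p$ extend uniquely to derivations of $\overline{\QQ(\p)}$. On edge lengths they give the usual derivatives. The transcendence degree of a tuple in this field is the rank of its Jacobian. In particular, the lengths among $m\ge d+1$ generic points, or just those along a rigid graph on them, have transcendence degree $dm-C$.

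The first lemma is the field version of the irreducibility theorem in~\cite[Section 3]{GGTZ}.

\begin{lemma}\label{lem:flip}
Let $\p$ be generic. The products $\prod_{e\in S}l_e(\p)$, over all edge sets $S$, are linearly independent over $\overline\QQ(\p)$. For each $S$, some automorphism of $\CC$ fixes $\overline\QQ(\p)$, negates the lengths in $S$, and fixes the other lengths. Any two generic $n$-point configurations satisfy the same rational polynomial relations among their coordinates and lengths.
\end{lemma}
\begin{proof}
The squared length $l_{ij}^2$ is an irreducible polynomial if $d\ge3$, and a product of two distinct linear forms if $d=2$. Each factor involves exactly the points $i$ and $j$. So these polynomials are squarefree and pairwise coprime, and no non-empty product of them is a square. By Kummer theory, adjoining the lengths to $\overline\QQ(\p)$ gives an extension of degree $2^N$ with Galois group $\{\pm1\}^N$. The claims follow.
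\end{proof}

We call such an automorphism a \defn{flip} of $S$.

\begin{lemma}\label{lem:gen}
If $\q$ has $n$ points and $\QQ(l(\q))$ has transcendence degree at least $dn-C$, then $\q$ is congruent to a generic configuration.
\end{lemma}
\begin{proof}
Move $\q$ so that, for $i\le d$, the point $\q_i$ lies in the span of the first $i-1$ axes. This makes $C$ coordinates vanish. The lengths are algebraic over the other $dn-C$, so these are algebraically independent and algebraic over the lengths. Now apply a rigid motion whose $C$ parameters (translation and Cayley parameters) are algebraically independent over $\QQ(\q)$, and call the result $\q'$. The field $\overline{\QQ(\q')}$ contains the lengths, hence $\q$, hence the parameters. So it has transcendence degree $dn$.
\end{proof}

Next we make precise what it means for data to be redundant.

\begin{definition}
Let $K$ be a field and $\x\in\CC^k$. For non-zero $b\in K^k$, let $K(\x/b)$ be generated over $K$ by the numbers $\phi\cdot\x$ with $\phi\in K^k$ and $\phi\cdot b=0$. We call $\x$ \defn{taut} over $K$ if it is algebraic over $K(\x/b)$ for every such $b$.
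\end{definition}

\begin{lemma}\label{lem:taut}
Let $\x$ be taut over $K$. Let $\sigma$ be an automorphism of $\CC$ fixing $K$, with $\sigma\x=\x+\mu b$ for some $\mu\in\CC$ and some non-zero $b\in K^k$. Then $\mu$ is algebraic over $K(\x)$. If $\mu\in K$, then $\mu=0$.
\end{lemma}
\begin{proof}
The map $\sigma$ fixes $K(\x/b)$. So $\sigma\x$, like $\x$, is algebraic over this field, and hence so is $\mu$. If $\mu\in K$, then all the vectors $\sigma^m\x=\x+m\mu b$ are conjugates of $\x$ over $K(\x/b)$, and there are only finitely many conjugates.
\end{proof}

\begin{definition}
Let $\p$ and $\q$ be generic, with possibly different numbers of points. Write $l_e:=l_e(\p)$ and $\lambda_f:=l_f(\q)$. A rational functional $\rho$ is \defn{shared} if $\la\rho,\p\ra$ is a rational combination of the $\lambda_f$. A vertex set $U$ of $\p$ is \defn{matched} if $\p_U$ is congruent to a positive rational multiple of an ordered subconfiguration of $\q$.
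\end{definition}

The shared functionals form a rational vector space, which contains the edges inside every matched set.

\begin{lemma}\label{lem:bal}
Let $\p$ be generic, let $\A$ be a rational matrix, and let $t$ be a real combination of its rows that is balanced at $\p$. Put $\Omega_t:=\overline{\QQ(l_e:t_e\ne0)}$. Then $\Omega_t\subset\overline{\QQ(\A\,l(\p))}$. If the rows are shared with a generic $\q$, then every flip of $\q$ maps $\Omega_t$ to itself.
\end{lemma}
\begin{proof}
Write $t=\sum_i y_i\rho_i$, where the $\rho_i$ are rational combinations of the rows and the reals $y_i$ are linearly independent over $\QQ$. Then $t_e\ne0$ exactly when some $\rho_i$ is non-zero on $e$. Let $\x:=(\la\rho_i,\p\ra)_i$, with Jacobian $J$. Balance says that $y^\top J=0$. A non-zero rational vector $b$ has $y\cdot b\ne0$, so it is not in the column space of $J$. Projecting along $b$ therefore preserves the rank of $J$, and $\x$ is taut over $\QQ$.

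Write $\x=\sum_e l_ea_e$ with rational vectors $a_e$. The flip of $e$ sends $\x$ to $\x-2l_ea_e$. By Lemma~\ref{lem:taut}, $l_e$ is algebraic over $\QQ(\x)$ whenever $a_e\ne0$. Thus $\Omega_t=\overline{\QQ(\x)}$, which gives the first claim. If also $\x=\sum_f\lambda_fb_f$ with rational $b_f$, the same argument gives $\Omega_t=\overline{\QQ(\lambda_f:b_f\ne0)}$. Flips of $\q$ preserve this field.
\end{proof}

\section{Warm-up: The case of scaled edge measurements}\label{sec:warm}

We first suppose that each edge of $\p$ is explained by one edge of $\q$, but with its own scale.

\begin{theorem}\label{thm:edges}
Let $G$ be generically globally rigid in $\RR^d$, with at least $d+2$ vertices. Let $H$ have no isolated vertices, and let $e\mapsto e'$ be a bijection $E(G)\to E(H)$. Suppose that generic configurations $\p$ of $G$ and $\q$ of $H$ satisfy $l_{e'}(\q)=c_e\,l_e(\p)$ with rational $c_e>0$. Then the bijection comes from a graph isomorphism, the $c_e$ have a common value $c$, and $\q$ is congruent to $c\,\p$.
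\end{theorem}

The case $c_e=1$ is due to~\cite{GTT,GGJ}. We follow the plan of~\cite{GTT}, which is to study affine images, descend to dimension one, and apply Whitney's theorem. We carry out the descent by a second derivative computation.

\begin{proof}
Orient the edges, and write $\r_e$ for the vector of the edge $e$ in a configuration $\r$. Define
\[
\mu_G(\r):=(c_e^2|\r_e|^2)_e,\qquad \mu_H(\r):=(|\r_{e'}|^2)_e .
\]
By genericity, a rational polynomial vanishes at $z:=\mu_G(\p)=\mu_H(\q)$ exactly when it vanishes on the image of $\mu_G$, and likewise for $\mu_H$. So the two images have the same Zariski closure, and $z$ is a generic, hence smooth, point of it. Near $z$ its real points form a manifold $M$, and both maps are submersions to $M$ near $\p$ and $\q$. Let $T$ be the tangent space at $z$. Then $T^\perp$ is the space of equilibrium stresses of $(H,\q)$ and, up to the factors $c_e^2$, of $(G,\p)$.

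i) \emph{Affine images.} Let $S$ be a symmetric $d\times d$ matrix near $I$. The differential of $\mu_H$ at $S^{1/2}\q$ has image $T$, so $T$ is also the tangent space at $z_S:=\mu_H(S^{1/2}\q)$. Write $z_S=\mu_G(\p')$ with $\p'$ near $\p$. Then $\p'$ has the same equilibrium stresses as $\p$, so it is an affine image of $\p$ by Theorem~\ref{thm:ggr}(2). Hence the image of the linear map $S\mapsto(\q_{e'}^\top S\q_{e'})_e$ lies in that of $S\mapsto(c_e^2\,\p_e^\top S\p_e)_e$.

By Theorem~\ref{thm:ggr}(1), each edge of $G$, and so each edge of $H$, is in the support of an equilibrium stress. As $\q$ is generic, $H$ has minimum degree at least $d+1$. By Theorem~\ref{thm:misc}(1) the first linear map is injective. Comparing dimensions, so is the second, and their images agree. We obtain an invertible linear map $\Theta$ on symmetric matrices, with $\Theta(I)=I$, such that
\begin{equation}\label{eq:theta}
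\q_{e'}^\top S\,\q_{e'}=c_e^2\,\p_e^\top\Theta(S)\,\p_e\qquad\text{for all $e$ and $S$.}
\end{equation}

ii) \emph{Second derivatives.} Fix a non-zero $\nu\in T^\perp$. Given velocities $\dot\p$, choose $\dot\q$ with $d\mu_H(\dot\q)=d\mu_G(\dot\p)$ at $\q$ and $\p$. For $S$ near $I$, the curves
\[
\mu_H\big(S^{1/2}\q+\epsilon S^{-1/2}\dot\q\big),\qquad
\mu_G\big(\Theta(S)^{1/2}\p+\epsilon\,\Theta(S)^{-1/2}\dot\p\big)
\]
lie in $M$ and pass through $z_S$ with equal velocities. Their accelerations thus differ by an element of $T$, so
\[
\sum_e\nu_e\,\dot\q_{e'}^\top S^{-1}\dot\q_{e'}=\sum_e\nu_ec_e^2\,\dot\p_e^\top\Theta(S)^{-1}\dot\p_e .
\]
Since $\nu\ne0$, there are reals $\phi_i$ with $\sum_{ij}\nu_{ij}c_{ij}^2(\phi_i-\phi_j)^2\ne0$. Taking $\dot\p_i=\phi_i\eta$ shows that $\eta^\top\Theta(S)^{-1}\eta$ is linear in $S^{-1}$ for each $\eta\in\RR^d$. So $\Theta(S)^{-1}=\Psi(S^{-1})$ for a linear map $\Psi$. Put $S=I+\epsilon X$ and expand. The first-order terms give $\Psi=\Theta$, and the second-order terms give $\Theta(X^2)=\Theta(X)^2$.

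iii) \emph{Dimension one.} The images under $\Theta$ of the $d$ coordinate projections are non-zero symmetric idempotents with sum $I$. By taking traces, each has rank one. Write the first as $\theta\theta^\top$. By \eqref{eq:theta}, the first coordinate of $\q_{e'}$ is $\pm c_e\,\theta\cdot\p_e$.

Let $W_G:=\{(\phi_i-\phi_j)_{ij}\}$ be the real cut space of $G$, and define $W_H$ likewise. The first coordinates of $\q$ give a point of $W_H$ that lies in no proper rational subspace of $W_H$. Hence $W_H\subset\Lambda W_G$ for a diagonal matrix $\Lambda$ with entries $\pm c_e$. The same argument for $\Theta^{-1}$ gives $\dim W_G\le\dim W_H$, so $W_H=\Lambda W_G$.

The orthogonal complement of a cut space is the cycle space. Its vectors of minimal support are the multiples of signed cycles, which have entries $0,\pm1$. So $e\mapsto e'$ preserves cycles in both directions, and $c_e$ is constant on each cycle. Since $G$ is $3$-connected, $c_e$ is constant, and Theorem~\ref{thm:misc}(2) gives the isomorphism. Global rigidity gives the congruence.
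\end{proof}

\section{Separating Matrices}\label{sec:sep}

In this section we justify rule (b).

\begin{theorem}\label{thm:sep}
Let $\p$ and $\q$ be generic, and let $\A$ be a separating matrix with shared rows. Then the vertex set of its support is matched.
\end{theorem}

The plan is to show that a flip of $\q$ can only rescale the lengths of $\p$. The use of complements of vertex stars is akin to the way a graph is recovered from its rigidity matroid in~\cite{Gar}.

Discard the points of $\p$ outside the support $G$. Write
\[
\x:=\A\,l(\p)=\sum_{e\in G}l_ea_e=\sum_{f\in H}\lambda_fb_f,
\]
where all $a_e$ and $b_f$ are non-zero rational vectors.

\begin{lemma}\label{lem:scale}
If $\sigma$ is a flip of $\q$ and $e\in G$, then $\sigma l_e/l_e\in\overline\QQ$.
\end{lemma}
\begin{proof}
Let $e=ij$ and $z:=\sigma l_e$. For each vertex $w\ne i,j$, take $t$ as in Definition~\ref{def:sep}(iii). By Lemma~\ref{lem:bal}, both $l_e$ and $z$ lie in $\Omega_t\subset\overline{\QQ(\x)}$. In particular, $z$ is algebraic over lengths of $\p$ that avoid $w$. So $z/l_e$ is killed by the derivatives in $\p_w$ for all $w\ne i,j$. It is also killed by the derivations given by infinitesimal rigid motions of $\p$, as these kill all lengths.

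Let $\mathcal E_\p$ and $\mathcal E_\q$ be the derivations of $\overline{\QQ(\p)}$ and $\overline{\QQ(\q)}$ given by dilation. Both send $\x$ to $\x$, so they agree on $\overline{\QQ(\x)}$. Since $\sigma$ fixes $\q$, it commutes with $\mathcal E_\q$. Hence
\[
\mathcal E_\p z=\mathcal E_\q\sigma l_e=\sigma\mathcal E_\q l_e=\sigma\mathcal E_\p l_e=z,
\]
and so $\mathcal E_\p$ kills $z/l_e$ too. Any velocities of the two points $\p_i,\p_j$ are those of an infinitesimal similarity. Thus all partial derivatives of $z/l_e$ vanish, and it is algebraic over $\QQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Let $\sigma$ flip a single edge $f\in H$, and write $\sigma l_e=\kappa_el_e$ with $\kappa_e\in\overline\QQ$. Then
\[
2\lambda_fb_f=\x-\sigma\x=\sum_{e\in G}(1-\kappa_e)\,l_ea_e .
\]
Apply any rational linear form that kills $b_f$. Since the $l_e$ are linearly independent over $\overline\QQ$, we find that $a_e$ is parallel to $b_f$ whenever $\kappa_e\ne1$. By Definition~\ref{def:sep}(ii), there is exactly one such $e$. Then $\lambda_f\in\overline\QQ\,l_e$, and applying $\sigma$ gives $\kappa_e=-1$. So $\lambda_fb_f=l_ea_e$, and $\lambda_f/l_e$ is rational.

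The map $f\mapsto e$ is injective because the $\lambda_f$ are linearly independent over $\QQ$. Summing over $f$ shows that $\sum l_ea_e=0$ over the edges missed by this map, so there are none. Now Theorem~\ref{thm:edges} applies.
\end{proof}

\section{Adding a Point}\label{sec:add}

Next we justify rule (c). Let $\p$ be generic, let $|U|\ge d+2$ and $j\notin U$, and put $K:=\QQ(l_e:e\subset U)$. Take $d+1$ rational functionals supported inside $U\cup\{j\}$, with linearly independent restrictions to the edges at $j$. Their values form a vector
\[
\x=c+\sum_{i\in U}l_{ij}a_i,\qquad c\in K^{d+1},
\]
where the rational vectors $a_i$ span $\QQ^{d+1}$.

\begin{theorem}\label{thm:add}
If these functionals are shared with a generic $\q$ and $U$ is matched, then $U\cup\{j\}$ is matched.
\end{theorem}

We first check that $\x$ is taut, and then show that the competitor uses just one new point. Let $u_i:=(\p_j-\p_i)/l_{ij}$. The Jacobian of $\x$ with respect to $\p_j$ is $J:=\sum_ia_iu_i^\top$.

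\begin{lemma}\label{lem:jac}
We have $\det[\,b\ \,J\,]\ne0$ for all non-zero $b\in K^{d+1}$. The vector $\x$ is taut over $K$ and has transcendence degree $d$ over $K$. All the $l_{ij}$, $i\in U$, are algebraic over $K(\x)$.
\end{lemma}
\begin{proof}
By the Cauchy--Binet formula,
\[
\det[\,b\ \,J\,]=\sum_{I\subset U,\ |I|=d}\det[\,b\ \,(a_i)_{i\in I}\,]\ \det(\p_j-\p_i)_{i\in I}\ \prod_{i\in I}l_{ij}^{-1}.
\]
The first determinant is non-zero for some $I$, and the second is non-zero for all $I$. The products are linearly independent over $K(\p)$ by Lemma~\ref{lem:flip}. So the sum is non-zero. As the derivatives in $\p_j$ kill $K$, the field $K(\x/b)$ has transcendence degree $d$ over $K$. The larger field $K(l_{ij}:i\in U)$ also has transcendence degree $d$ over $K$, and the claims follow.
\end{proof}

Under the hypotheses of Theorem~\ref{thm:add}, identify $U$ with the matching vertices of $\q$. Then $K$ is also generated by the $\lambda_f$ with $f\subset U$. We can write
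\[
\x=c'+\sum_{f\in F}\lambda_fb_f,\qquad c'\in K^{d+1},
\]
where the $b_f$ are non-zero rational vectors and no edge of $F$ lies inside $U$.

\begin{lemma}\label{lem:one}
We have $c'=c$. The set $F$ consists of at least $d+1$ edges joining one vertex $j'$ to $U$, and their lengths are algebraic over $K(\x)$.
\end{lemma}
\begin{proof}
Flipping the edges of $\p$ at $j$ sends $\x$ to $2c-\x$, and flipping the edges $F$ of $\q$ sends $\x$ to $2c'-\x$. Both flips fix $K$. Their composite translates $\x$ by $\pm2(c-c')$, so $c=c'$ by Lemma~\ref{lem:taut}.

The same lemma, applied to the flip of one $f\in F$, shows that $\lambda_f$ is algebraic over $K(\x)$. So the $\lambda_f$, $f\in F$, have transcendence degree $d$ over $K$. A rational linear form that kills all the $b_f$ kills $\sum l_{ij}a_i$, hence all the $a_i$, and is zero. Thus $|F|\ge d+1$, and these lengths are algebraically dependent over $K$.

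It follows that some functional balanced at $\q$ is supported on $F$ and the edges inside $U$, and is non-zero on an edge of $F$. That edge has an endpoint $j'\notin U$. By balance at $j'$ and genericity, $F$ has at least $d+1$ edges at $j'$.

Suppose that some $g\in F$ has an endpoint $w\notin U\cup\{j'\}$. Choose $d$ edges of $F$ at $j'$ that avoid $w$. Their lengths are algebraically independent over $K$, and $\lambda_g$ is transcendental over the resulting field because it depends on $\q_w$. This gives transcendence degree $d+1$, a contradiction.
\end{proof}

The last step differentiates an equality of measurements to obtain a common stress, as in Connelly's work on global rigidity~\cite{Con}.

\begin{proof}[Proof of Theorem~\ref{thm:add}]
Let $r\in\RR^d$ be the image of $\q_{j'}$ under the similarity that takes $\q_U$ to $\p_U$. By Lemma~\ref{lem:one}, there are rational vectors $b_i$, possibly zero, with
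\begin{equation}\label{eq:add}
\sum_{i\in U}|\p_j-\p_i|\,a_i=\sum_{i\in U}|r-\p_i|\,b_i .
\end{equation}
The distances from $r$ to $d+1$ affinely independent points of $\p_U$ are algebraic over $\QQ(\p)$. Hence so is $r$, and we may differentiate \eqref{eq:add}. Put $u_i':=(r-\p_i)/|r-\p_i|$ and $J':=\sum_ib_iu_i'^\top$.

Differentiating in $\p_j$ gives $J=J'\,\partial r/\partial\p_j$. As $J$ has rank $d$, the matrices $J$ and $J'$ have the same column space. Let $y\ne0$ be orthogonal to it. Differentiating in $\p_i$, for $i\in U$, gives
\[
-a_iu_i^\top=-b_iu_i'^\top+J'\,\partial r/\partial\p_i,
\qquad\text{so}\qquad (y\cdot a_i)\,u_i=(y\cdot b_i)\,u_i' .
\]
If $a_i\ne0$, then $y\cdot a_i\ne0$ by Lemma~\ref{lem:jac}, and so $r$ lies on the line through $\p_i$ and $\p_j$. There are at least $d+1$ such lines, and they meet only at $\p_j$. Thus $r=\p_j$.
\end{proof}

\section{Wheels in the Plane}\label{sec:wheel}

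In this section $d=2$, and we justify rule (d). A wheel is a cycle together with a hub joined to all of its vertices by spokes. Wheels are generically globally rigid by Theorem~\ref{thm:ggr}(4).

\begin{theorem}\label{thm:wheel}
Let $\p$ and $\q$ be generic in the plane. If the edges of a wheel with at least five vertices are shared, then its vertex set is matched.
\end{theorem}

The statement fails for four vertices because of the Regge symmetries; see~\cite[Section 6.3]{GGTZ}. No proper subgraph of a wheel carries a stress, so the method of Section~\ref{sec:sep} is of no use. Instead we recognize triangles through Heron's formula.

\subsection{Linear forms and their zeros}

Regard the points $\q_i$ as variables in $\CC^2$, with coordinates $z_i,w_i$ in which the squared length of $ij$ is $(z_i-z_j)(w_i-w_j)$. Let $Y$ be the variety of pairs $(\q,\lambda)$ such that each $\lambda_f^2$ is the squared length of $f$. By the proof of Lemma~\ref{lem:flip}, $Y$ is irreducible, and $\QQ(\q,l(\q))$ embeds in its function field.

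A \defn{divisor} is an irreducible hypersurface in $Y$. At a general point of a divisor at most one squared length vanishes, and it does so to first order in $\q$. So $Y$ is smooth there, and orders of vanishing are defined. A \defn{linear form} is a function $\sum_ft_f\lambda_f$ with constant $t$. A \defn{Heron form} on the triangle $ijk$ is a non-zero multiple of $\lambda_{ij}\pm\lambda_{jk}\pm\lambda_{ik}$.

\begin{lemma}\label{lem:div}
Two linear forms that vanish on a common divisor are proportional. A non-zero linear form that vanishes to order at least two on a divisor is a Heron form.
\end{lemma}
\begin{proof}
Let $Z$ be a divisor. It lies over an irreducible hypersurface $\bar Z$ of configuration space. Let $P$ be the space of $t$ whose linear form vanishes on $Z$.

i) Suppose some $\lambda_f$ vanishes on $Z$, say $\bar Z=\{z_1=z_2\}$. On $\bar Z$ every other squared length has its own prime factor $w_i-w_j$, so the other lengths stay linearly independent. Thus $P$ is spanned by the edge $12$, and $\lambda_{12}$ vanishes to order one.

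ii) Suppose three points are collinear on $\bar Z$. Then $\bar Z$ is parameterized by $\q_i=\q_j+\tau(\q_k-\q_j)$, with $\tau$ and the other points free. On $Z$ we have $\lambda_{ij}=\pm\tau\lambda_{jk}$ and $\lambda_{ik}=\pm(1-\tau)\lambda_{jk}$. The squared lengths of the edges other than $ij$ and $ik$ remain squarefree and pairwise coprime. So an element of $P$ is supported on $ijk$ and satisfies $t_{jk}\pm\tau t_{ij}\pm(1-\tau)t_{ik}=0$ identically. Thus $P$ is spanned by one Heron form.

iii) In the remaining case, work near a general point of $Z$. Here $\q$ is a local coordinate on $Y$, no length vanishes, and no three points are collinear. Suppose that $P_0\subset P$ is either a plane, or a line whose forms vanish to order at least two. We will reach a contradiction.

The differentials of the forms in $P_0$ are conormal to $Z$. So at each point of $Z$ we can choose a non-zero $t\in P_0$ whose differential vanishes. With $u_{jk}:=(\q_j-\q_k)/\lambda_{jk}$, this says that $\sum_kt_{jk}u_{jk}=0$ for all $j$.

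Pick a vertex $i$ that occurs in the equation of $\bar Z$. Then $Z$ projects dominantly to the other points, so every non-zero $t\in P_0$ is non-zero on some edge at $i$. By equilibrium at $i$, each chosen $t$ is non-zero on at least two edges at $i$. Now fix the other points, and let $\q_i$ move along the resulting arc in $Z$. Equilibrium at $j\ne i$ reads
\[
t_{ij}u_{ij}=F_j(t):=\sum_{k\ne i}t_{jk}u_{jk},
\]
where the linear map $F_j\colon P_0\to\CC^2$ does not change along the arc.

We claim that, for two vertices $j$, the vector $u_{ij}$ takes the same value at two common points of the arc. This is clear if proportional vectors $t$ are chosen at two points. Otherwise infinitely many lines of $P_0$ are chosen, and then $F_j(t)\cdot F_j(t)=t_{ij}^2$ holds on all of $P_0$. The left side is the product of the $z$ and $w$ coordinates of $F_j(t)$. So if $t_{ij}$ is not identically zero on $P_0$, both coordinates are constant multiples of $t_{ij}$, and $u_{ij}$ is constant wherever $t_{ij}\ne0$. There are at least two such $j$, which proves the claim.

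Call these vertices $j$ and $k$. The two positions of $\q_i$ lie on one line through $\q_j$ and on one line through $\q_k$. The lines therefore coincide, and $\q_i,\q_j,\q_k$ are collinear. This is the contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:wheel}}

Let the wheel have $m\ge4$ spokes, and let $\x$ list its edge lengths in $\p$. The entries of $\x$ are linearly independent rational linear forms in $\lambda$. For a triangle at the hub with side lengths $a,b,c$, put
\[
h_0:=-a-b-c,\quad h_1:=-a+b+c,\quad h_2:=a-b+c,\quad h_3:=a+b-c .
\]

\paragraph{Each $h_i$ is a Heron form.}
By Theorem~\ref{thm:ggr}(3), an automorphism of $\CC$ that fixes $\x$ fixes all squared distances among the vertices of the wheel. So these lie in $\QQ(\x)$. The product of the signed areas of two triangles is a rational polynomial in squared distances, and $h_0h_1h_2h_3=-16\,(\text{area})^2$. Hence the product of the eight forms $h_i$ from two different triangles is the square of a rational function on $Y$.

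These eight forms are pairwise non-proportional. Each vanishes at the origin of $Y$, and so on some divisor. By Lemma~\ref{lem:div} the other seven do not vanish on that divisor, so the order is even. By the same lemma, the form is a Heron form.

\paragraph{The possible triangles.}
Let $h_i$ be a Heron form on the triangle $T_i$ of $\q$. We have $\sum h_i=0$, and the three ways of pairing the $h_i$ give the three sides; for example $2a=h_2+h_3=-(h_0+h_1)$.

Call a side \emph{plain} if it is a multiple of one $\lambda_f$. Call it \emph{quadrilateral} if it is a sum of Heron forms on two different triangles with a common edge. In the latter case its support is a $4$-cycle, possibly with one diagonal.

Distinct triangles share at most one edge. If some $T_i$ differs from the other three, then each of its edges lies in another $T_j$. In that event all four are distinct, the same applies to each of them, and they are the faces of a $K_4$. So there are three cases.
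\begin{enumerate}[(1)]
\item All the $T_i$ coincide. The spans of two complementary pairs of Heron forms on one triangle meet in a coordinate axis. So the sides are plain and form this triangle.
\item The $T_i$ coincide in two pairs. The side given by this pairing is supported on the edge common to the two triangles, so it is plain. The other two sides are quadrilateral, and the plain side is a diagonal of their $4$-cycle.
\item The $T_i$ are the faces of a $K_4$, and all three sides are quadrilateral.
\end{enumerate}
In cases (2) and (3), all three sides are supported in one $K_4$, which is determined by any quadrilateral side.

\paragraph{Only case (1) occurs.}
Two consecutive quadrilateral spokes would put three consecutive triangles into the same $K_4$. These have seven linearly independent sides, since $m\ge4$, while $K_4$ has six edges. So this does not happen.

List the plain spokes in cyclic order, as distinct edges $f_1,\dots,f_g$ of $\q$, and view each as a pair of vertices. There are two possibilities for what lies between $f_i$ and $f_{i+1}$. It may be one triangle, which is then in case (1), so that $|f_{i+1}\setminus f_i|=1$. Or it may be two triangles in case (2) that share a quadrilateral spoke. Then $f_i$ and $f_{i+1}$ are the two diagonals of its $4$-cycle, and $|f_{i+1}\setminus f_i|=2$. In both situations the sides involve only the vertices $f_i\cup f_{i+1}$. Also $\sum_i|f_{i+1}\setminus f_i|=m$.

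If the second possibility ever occurs, no vertex lies in all the $f_i$. Then every vertex of $\bigcup f_i$ lies in some $f_{i+1}\setminus f_i$, so $\x$ involves at most $m$ points of $\q$. But $\x$ has transcendence degree $2(m+1)-3$, which is too large.

Thus every edge length of the wheel is a rational multiple of one $\lambda_f$, with distinct $f$ for distinct edges. Theorem~\ref{thm:edges} completes the proof. \qed

\section{Global Rigidity}\label{sec:global}

We can now put the pieces together. Rule (a) rests on the following known result.

\begin{theorem}[{\cite[Theorems 7.2 and 7.2$'$, Remark 7.3]{GGTZ}}]\label{thm:base}
Let $\p$ and $\q$ be generic, with $\la\al,\p\ra=\la\be,\q\ra$ for ensembles $\al$ and $\be$. If $\al$ contains a $K_{d+2}$ on $U$, then $U$ is matched.
\end{theorem}

\begin{lemma}\label{lem:finish}
Let $\p$ be generic and $\v:=\la\al,\p\ra$. Suppose that $l(\p)$ is algebraic over $\QQ(\v)$, and that $\{1,\dots,n\}$ is matched whenever $\q$ is generic and $\v=\la\be,\q\ra$. Then the first two assertions of Theorem~\ref{thm:main} hold for $\al$ and $\p$.
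\end{lemma}
\begin{proof}
Let $\v=\B\,l(\q)$. If $\q$ has $n$ points, then $\QQ(l(\q))\supset\QQ(\v)$ has transcendence degree at least $dn-C$. By Lemma~\ref{lem:gen} we may take $\q$ generic. For generic $\q$, the hypothesis gives an ordered subconfiguration $\q'$ congruent to $\p/s$, with $s$ rational. Then $\B\,l(\q)=s\A\,l(\q')$. The lengths of $\q$ are linearly independent over $\QQ$, so $\B$ equals $s\A$ on the edges of $\q'$ and vanishes elsewhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the two hypotheses of Lemma~\ref{lem:finish} by induction along the certification.

First, the lengths inside each certified set are algebraic over $\QQ(\v)$. By induction, so are the values of the available functionals. Under rule (a) the lengths are rational combinations of the data. Under rule (b) we use Lemma~\ref{lem:bal} and the rigidity of the support. Under rule (c) we use Lemma~\ref{lem:jac}, and under rule (d) the rigidity of the wheel.

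Second, if $\q$ is generic and $\v=\la\be,\q\ra$, then each certified set is matched. By induction the available functionals are shared, and the four rules are Theorems~\ref{thm:base}, \ref{thm:sep}, \ref{thm:add} and~\ref{thm:wheel}.

For the last assertion, note that the conclusion depends only on the set of pairs of corresponding rows of $\A$ and $\B$. In the $b$-bounded setting there are finitely many such sets. For each, the configurations $\p$ where the conclusion fails form a semialgebraic set with no generic point. It has empty interior, so it lies in a proper algebraic subset. Remove the union of these subsets.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:graph}]
The matrix whose rows are the edges of $G$ is separating. Indeed, (i) is Theorem~\ref{thm:misc}(3), and (ii) is clear. Condition (iii) holds because each edge of a redundantly rigid graph is in the support of an equilibrium stress. So rule (b) applies.

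If $G$ is $(d^2+d+1)$-connected, then each $G-w$ is redundantly rigid by Theorems~\ref{thm:misc}(4) and~\ref{thm:ggr}(1).

If $G$ is the $d$-th power of the $n$-cycle, then $G-w$ contains $Q_{n-1}$, where $Q_m$ is the $d$-th power of the path on $1,\dots,m$ together with the edge $1m$. We have $Q_{d+2}=K_{d+2}$, and $Q_{m+1}$ is a $1$-extension of $Q_m$ on the edge $1m$. So $G-w$ is redundantly rigid by parts (4) and (1) of Theorem~\ref{thm:ggr}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
The rows of $\A$ span the edges of the graph $G$ obtained by joining vertex $1$ to all of $G_0$.

Suppose $G_0$ is not $2$-connected. Then $G$ is not $3$-connected, so some $\q$ not congruent to $\p$ has the same lengths on $G$. Take $\be=\al$. In Definition~\ref{def:det} the scale would have to be $1$. The relabeling would then fix each edge at vertex $1$, since the lengths of $\p$ are distinct, and so would be trivial. Thus $\al$ does not determine $\p$.

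Suppose $G_0$ is $2$-connected. If $n=4$, rule (a) applies. Otherwise $G_0$ has a cycle of length at least four, and rule (d) certifies it together with vertex $1$. Let $U$ be a maximal certified set containing this wheel, and suppose that some vertex is missing. Then $G_0$ has a path with distinct ends $a,b\in U$ and a non-empty interior outside $U$. Let $j$ be an interior vertex.

If $j$ is the only one, the edges $j1$, $ja$, $jb$ belong to $G$. Otherwise the path, the available edge $ab$ and the hub $1$ form a wheel with at least five vertices, and rule (d) makes those three edges available. Either way rule (c) certifies $U\cup\{j\}$, a contradiction. So Theorem~\ref{thm:main} applies.
\end{proof}

\section{The Number of Measurements}\label{sec:count}

It remains to prove Theorem~\ref{thm:count}. Put $r:=dn-C$. For the upper bound, we show that $r+1$ general measurements force the competitor to share every edge.

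\begin{lemma}\label{lem:proj}
There is a non-zero polynomial $\Delta$ on $(r+1)\times N$ matrices with the following property. If $\A$ is rational, $\Delta(\A)\ne0$, $\p$ is generic and $\v:=\A\,l(\p)$, then each $l_e$ lies in $\QQ(\v)$ and is integral over $\QQ[\v]$.
\end{lemma}
\begin{proof}
This is the usual general projection argument. Let $L\subset\CC^N$ be the zero set of the rational polynomials that vanish at $l(\p)$. By Lemma~\ref{lem:flip}, $L$ does not depend on $\p$ and is a cone. It has dimension $r$.

For $z\ne0$, the equation $\A z=0$ imposes $r+1$ independent conditions on $\A$. The lines in $L$ form a family of dimension $r-1$, and the pairs $z\ne z'$ in $L$ form one of dimension $2r$. So, outside the zero set of a non-zero polynomial $\Delta$, we have $L\cap\ker\A=\{0\}$, and the pairs $z\ne z'$ in $L$ with $\A z=\A z'$ form a set of dimension less than $r$.

By the first property and the Nullstellensatz, the graded ring $\QQ[l(\p)]$ is finite-dimensional modulo the entries of $\v$. Hence it is a finite module over $\QQ[\v]$. By the second, $l(\p)$ belongs to no such pair, since that set is defined over $\QQ$ and $l(\p)$ has transcendence degree $r$. So every automorphism of $\CC$ that fixes $\v$ fixes $l(\p)$, and $l_e\in\QQ(\v)$.
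\end{proof}

\begin{lemma}\label{lem:int}
In the setting of Lemma~\ref{lem:proj}, suppose that $\v=\B\,l(\q)$ with $\q$ generic and $\B$ rational. Then every edge of $\p$ is shared.
\end{lemma}
\begin{proof}
The number $l_e$ lies in $\QQ(\q,l(\q))$ and is integral over $\QQ[\q]$. Write
\[
l_e=\sum_Sg_S(\q)\prod_{f\in S}\lambda_f
\]
with rational functions $g_S$. Each term is a rational combination of flips of $l_e$, so it is integral over $\QQ[\q]$. Its square $g_S^2\prod_{f\in S}\lambda_f^2$ is therefore a polynomial in $\q$. Since $\prod_{f\in S}\lambda_f^2$ is squarefree, $g_S$ is a polynomial.

Write $l_e=R(\v)$ with $R$ a rational function over $\QQ$. Applying Lemma~\ref{lem:flip} to $\p$ and $2\p$ gives $R(2\v)=2R(\v)$. Applying it to $\q$ and $-2\q$ gives an automorphism of $\QQ(\q,l(\q))$ that sends $\q$ to $-2\q$ and doubles each $\lambda_f$. This doubles $\v$, and so doubles $l_e$. Hence $2^{|S|}g_S(-2\q)=2g_S(\q)$ for all $S$. A non-zero homogeneous part of $g_S$ of degree $m$ thus has $2^{|S|}(-2)^m=2$, which forces $|S|=1$ and $m=0$.
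\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
(1) Let $\Delta(\A)\ne0$. By Lemma~\ref{lem:proj}, $l(\p)$ is algebraic over $\QQ(\v)$. By Lemma~\ref{lem:int}, all edges are shared with any generic competitor. The $N\times N$ identity matrix is separating when $n\ge d+3$, since each edge lies in a $K_{d+2}$ that avoids any given other vertex. Now apply Theorem~\ref{thm:sep} and Lemma~\ref{lem:finish}.

Let $\A_0$ be the invertible matrix of all pings and triangles at vertex $1$. For any $k\times N$ matrix $Z$ of positive integers, concatenation gives loops at vertex $1$ with matrix $Z\A_0$. The polynomial $Z\mapsto\Delta(Z\A_0)$ is non-zero. So it vanishes on a fraction at most $(\deg\Delta)/b$ of the matrices $Z$ with entries in $\{1,\dots,b\}$.

(2) Let $\al$ have at most $r$ paths, and let $\p$ be generic. The differential of $\la\al,\cdot\ra$ has constant rank near $\p$, since by Lemma~\ref{lem:flip} a minor that vanishes at $\p$ vanishes identically.

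If this rank is less than $r$, the level set through $\p$ has dimension greater than $C$. So it contains configurations $\r^{(m)}\to\p$ that are not congruent to $\p$. They give the same data under $\al$.

If the rank is $r$, then $\al$ has exactly $r$ paths and $\la\al,\cdot\ra$ is a submersion at $\p$. Form $\be_m$ by running back and forth along each path $2m+1$ times, and adding one ping at the start of the first path. Its matrix is $(2m+1)\A+E$, where only the first row of $E$ is non-zero. By the implicit function theorem, there are $\r^{(m)}\to\p$ with
\[
\Big(\A+\frac{E}{2m+1}\Big)\,l(\r^{(m)})=\A\,l(\p).
\]
Thus $\r^{(m)}/(2m+1)$ gives the same data under $\be_m$. If $\al$ consists of loops at $\p_1$, so does $\be_m$.

In either case, suppose that infinitely many $\r^{(m)}$ are similar to a relabeling of $\p$. One relabeling occurs infinitely often, and in the limit it gives a self-similarity of $\p$. It is trivial because the lengths of $\p$ are distinct. So $l(\r^{(m)})=s_m\,l(\p)$ for these $m$. In the first case the data give $s_m=1$, so $\r^{(m)}$ is congruent to $\p$. In the second case the second row gives $s_m=1$, and then the first row gives $E\,l(\p)=0$. Both are contradictions.
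\end{proof}

\appendix

\section{Rigidity Preliminaries}\label{sec:rig}

A graph $G$ is \defn{generically globally rigid} in $\RR^d$ if, for generic $\p$, every configuration with the same lengths on $G$ is congruent to $\p$. It is \defn{rigid} if this holds for all configurations near $\p$, and \defn{redundantly rigid} if it stays rigid when any edge is deleted. An \defn{equilibrium stress} of $(G,\p)$ is a vector $\omega$ on the edges of $G$ with $\sum_j\omega_{ij}(\p_i-\p_j)=0$ for all $i$. In a redundantly rigid graph with $\p$ generic, each edge is in the support of one. A \defn{$1$-extension} deletes an edge and adds a new vertex of degree $d+1$ adjacent to both of its ends.

\begin{theorem}\label{thm:ggr}
Let $G$ have $n\ge d+2$ vertices, and let $\p$ be generic. Suppose that every configuration with the same lengths on $G$ is congruent to $\p$. Then $G$ is generically globally rigid~\cite{GHT}, and the following hold.
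\begin{enumerate}[(1)]
\item $G$ is $(d+1)$-connected and redundantly rigid~\cite{Hen}.
\item $(G,\p)$ has an equilibrium stress whose stress matrix has rank $n-d-1$. Every configuration with this equilibrium stress is an affine image of $\p$~\cite{GHT,Con}.
\item Every configuration in $\CC^d$ with the same squared lengths as $\p$ on $G$ has the same squared lengths on all pairs~\cite{GT}.
\item Every $1$-extension of $G$ is generically globally rigid~\cite{Con,GHT}.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:misc}
\leavevmode
\begin{enumerate}[(1)]
\item If $H$ has minimum degree at least $d$ and $\q$ is generic, then no non-zero quadratic form vanishes on all the edge vectors of $(H,\q)$~\cite[Proposition 4.3]{Con}.
\item If $G$ is $3$-connected and $H$ has no isolated vertices, then an edge bijection that preserves cycles in both directions comes from an isomorphism~\cite{Whi}.
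\item If $G-w$ is rigid in $\RR^d$ for every vertex $w$, then $G$ is generically globally rigid in $\RR^d$~\cite{Tan}.
\item Every $d(d+1)$-connected graph is generically globally rigid in $\RR^d$~\cite{Vil}.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}
\small
\bibitem{BK} M.~Boutin and G.~Kemper. On reconstructing $n$-point configurations from the distribution of distances or areas. \emph{Adv. Appl. Math.} 32, 2004.
\bibitem{BGMV} P.~Breiding, F.~Gesmundo, M.~Micha{\l}ek and N.~Vannieuwenhoven. Algebraic compressed sensing. arXiv:2108.13208.
\bibitem{Con} R.~Connelly. Generic global rigidity. \emph{Discrete Comput. Geom.} 33, 2005.
\bibitem{Gar} D.~Garamv\"olgyi. Rigidity and reconstruction in matroids of highly connected graphs. arXiv:2410.23431.
\bibitem{GGJ} D.~Garamv\"olgyi, S.~J. Gortler and T.~Jord\'an. Globally rigid graphs are fully reconstructible. \emph{Forum Math. Sigma} 10, 2022.
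\bibitem{GGTZ} I.~Gkioulekas, S.~J. Gortler, L.~Theran and T.~Zickler. Determining generic point configurations from unlabeled path or loop lengths. arXiv:1709.03936, 2017.
\bibitem{sym} I.~Gkioulekas, S.~J. Gortler, L.~Theran and T.~Zickler. Linear symmetries of the unsquared measurement variety. arXiv:2007.12649.
\bibitem{tri} I.~Gkioulekas, S.~J. Gortler, L.~Theran and T.~Zickler. Trilateration using unlabeled path or loop lengths. arXiv:2012.14527.
\bibitem{GHT} S.~J. Gortler, A.~D. Healy and D.~P. Thurston. Characterizing generic global rigidity. \emph{Amer. J. Math.} 132, 2010.
\bibitem{GTT} S.~J. Gortler, L.~Theran and D.~P. Thurston. Generic unlabeled global rigidity. \emph{Forum Math. Sigma} 7, 2019.
\bibitem{GT} S.~J. Gortler and D.~P. Thurston. Generic global rigidity in complex and pseudo-Euclidean spaces. In \emph{Rigidity and Symmetry}, Fields Inst. Commun. 70, 2014.
\bibitem{Hen} B.~Hendrickson. Conditions for unique graph realizations. \emph{SIAM J. Comput.} 21, 1992.
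\bibitem{Tan} S.~Tanigawa. Sufficient conditions for the global rigidity of graphs. \emph{J. Combin. Theory Ser. B} 113, 2015.
\bibitem{TP} M.~C. Tsakiris and L.~Peng. Homomorphic sensing. arXiv:1901.07852.
\bibitem{Vil} S.~Vill\'anyi. Every $d(d+1)$-connected graph is globally rigid in $\RR^d$. arXiv:2312.02028.
\bibitem{Whi} H.~Whitney. 2-isomorphic graphs. \emph{Amer. J. Math.} 55, 1933.
\end{thebibliography}

\end{document}
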